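\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newenvironment{pf}{\noindent{\bf Proof: \ }}
  {\hfill\vrule height6pt width6pt depth0pt\par\medskip}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}

\title{The SHAI property by counting operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Johnson, Phillips, and Schechtman proved that a Banach space has the
SHAI (surjective homomorphisms are injective) property if it has an
unconditional finite dimensional decomposition with property (\#) and a
disjoint lower $p$ estimate. We give a short counting proof, which does
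not use the lower estimate. Consequently every space with a subsymmetric
basis has the SHAI property. As further applications, so do the space of
compact operators on $\ell^2$ and the space $L^1(0,1)$.
\end{abstract}

\section{The main results}

Write $L(X)$ for the algebra of bounded operators on a real or complex
Banach space $X$. The space $X$ has the \emph{SHAI property} if every
continuous algebra homomorphism from $L(X)$ onto $L(Y)$, with $Y$ a
nonzero Banach space, is injective. (Continuity is in fact automatic
\cite[Theorem 5.1.5]{Dales}.) Horv\'ath \cite{Horv} introduced the
property and verified it for $c_0$ and $\ell^p$, and Horv\'ath and Kania
\cite{HK} treated long sequence spaces. Johnson, Phillips, and
Schechtman \cite[Theorem 1.4]{JPS} found a sufficient condition that
covers $L^p=L^p(0,1)$ for $1<p<\infty$. Theirs is the only proof of that
theorem known to us; the recent variant of Konstantos \cite{Kon} relies
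on the same argument. In this section we prove the theorem from scratch,
with one of its two hypotheses deleted. Section~2 contains applications
and is not needed for the proof.

We first fix some terminology. A sequence $(E_n)$ of closed subspaces of
$X$ is an \emph{unconditional Schauder decomposition} if each $x\in X$
is, in exactly one way, the sum of an unconditionally convergent series
$\sum_n x_n$ with $x_n\in E_n$. If the $E_n$ are finite dimensional, it
is an \emph{unconditional FDD}. For $A\subset\N$ put
$P_Ax=\sum_{n\in A}x_n$. These projections are uniformly bounded; see
\cite[Section 1.g]{LT} for background. Call a norm bounded family
$(Q_A)_{A\subset\N}$ of operators on a Banach space \emph{Boolean} if
\[
Q_AQ_B=Q_{A\cap B}\ \text{ for all $A,B$},\qquad
Q_{A\cup B}=Q_A+Q_B\ \text{ for disjoint $A,B$}.
\]
Thus $(P_A)$ is Boolean, and so is its image under a continuous
homomorphism.

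Let $c$ be the cardinality of the continuum. We use the classical fact
that $\N$ carries at least $2^c$ ultrafilters \cite{Haus,Pos}. Here is
the usual proof. List the finite unions of intervals with rational
endpoints as $G_1,G_2,\dots$. Given $S\subset\mathbb{R}$, the sets
$\{k: t\in G_k\}$ for $t\in S$, together with the sets
$\{k: t\notin G_k\}$ for $t\notin S$, have the finite intersection
property. So they lie in an ultrafilter, and this ultrafilter
determines $S$.

\begin{lemma}\label{lem:limit}
Let $Y$ be a Banach space with $|L(Y)|\le c$, and let $(Q_A)$ be a
Boolean family on $Y$. Let $\cD$ be a nonempty collection of subsets of
$\N$, closed under finite unions and directed by inclusion. Then the net
$(Q_A)_{A\in\cD}$ converges strongly to an operator in $L(Y)$.
\end{lemma}

\begin{pf}
The net is bounded, so it suffices to show that $(Q_Ay)_{A\in\cD}$ is
Cauchy for each $y\in Y$. If it is not, there are $\varepsilon>0$ and
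$A_1\subset A_2\subset\cdots$ in $\cD$ such that the disjoint sets
$D_k=A_{k+1}\setminus A_k$ satisfy $\|Q_{D_k}y\|\ge\varepsilon$. Choose
$f_k\in Y^*$ with $\|f_k\|\le1/\varepsilon$ and $f_k(Q_{D_k}y)=1$. Each
ultrafilter $\cU$ on $\N$ defines a bounded linear functional
\[
f_{\cU}(z)=\lim_{k\to\cU}f_k(Q_{D_k}z),\qquad z\in Y.
\]
For $M\subset\N$ put $y_M=Q_{\bigcup_{k\in M}D_k}\,y$. Then
$f_k(Q_{D_k}y_M)=\one_M(k)$, so $f_{\cU}(y_M)=1$ if and only if
$M\in\cU$. Different ultrafilters therefore give different operators
$z\mapsto f_{\cU}(z)y$. Hence $|L(Y)|\ge2^c$, a contradiction.
\end{pf}

Sets $N_\alpha$ are \emph{almost disjoint} if $N_\alpha\cap N_\beta$ is
finite whenever $\alpha\ne\beta$. It is standard that $\N$ has $c$
almost disjoint infinite subsets. The next definition is from \cite{JPS}.

\begin{defn}
An unconditional FDD for $X$ has property (\#) if there are almost
disjoint infinite sets $N_\alpha\subset\N$, $\alpha<c$, such that every
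$P_{N_\alpha}X$ is isomorphic to $X$.
\end{defn}

\begin{proposition}\label{prop:vanish}
Let $Y$ be a Banach space with $|L(Y)|\le c$, and let $(Q_A)$ be a
Boolean family on $Y$ with $Q_F=0$ for all finite $F$. If
$N_\alpha\subset\N$, $\alpha<c$, are almost disjoint, then
$Q_{N_\alpha}=0$ for some $\alpha$.
\end{proposition}

\begin{pf}
For $S\subset\{\alpha:\alpha<c\}$, let $T_S$ be the strong limit of
$Q_A$ as $A$ runs through the finite unions of sets $N_\beta$ with
$\beta\in S$ (the empty union included). It exists by
Lemma~\ref{lem:limit}. If $\alpha\in S$, then $A\supset N_\alpha$
eventually. If $\alpha\notin S$, then $A\cap N_\alpha$ is always finite.
Hence
\[
T_SQ_{N_\alpha}=\one_S(\alpha)\,Q_{N_\alpha}.
\]
If no $Q_{N_\alpha}$ were zero, the $2^c$ operators $T_S$ would all be
different.
\end{pf}

We can now prove the main theorem. In \cite[Theorem 1.4]{JPS} it carries
the additional hypothesis of a disjoint lower $p$ estimate for some
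$p<\infty$, that is, $(\sum_j\|P_{A_j}x\|^p)^{1/p}\le C\|x\|$ for all $x$
and all disjoint sets $A_j$.

\begin{theorem}\label{thm:main}
Every Banach space $X$ that has an unconditional FDD with property (\#)
has the SHAI property.
\end{theorem}

\begin{pf}
Suppose that $\Phi$ is a continuous, noninjective homomorphism from
$L(X)$ onto $L(Y)$. We show that $Y=\{0\}$. Since $X$ is separable,
$|L(Y)|\le|L(X)|\le c^{\aleph_0}=c$. Like every nonzero ideal of $L(X)$,
the kernel of $\Phi$ contains all finite rank operators. So the Boolean
family $Q_A=\Phi(P_A)$ vanishes on finite sets. By
Proposition~\ref{prop:vanish}, $\Phi(P_{N_\alpha})=0$ for one of the
sets $N_\alpha$ given by (\#). As $P_{N_\alpha}X$ is isomorphic to $X$,
we can write $I_X=VP_{N_\alpha}U$ with $U,V\in L(X)$. Thus
$I_Y=\Phi(I_X)=0$.
\end{pf}

A basis is \emph{subsymmetric} if it is unconditional and equivalent to
each of its subsequences. Such a basis clearly has (\#). So does the
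Haar basis of $L^p$ for $1<p<\infty$, as is deduced in \cite{JPS} from
the Gamlen--Gaudet theorem \cite{GG}. We therefore recover
\cite[Corollaries 1.5 and 1.6]{JPS}, the first without its assumption of
finite cotype.

\begin{corollary}\label{cor:subsym}
Spaces with a subsymmetric basis, and the spaces $L^p$ for $1<p<\infty$,
have the SHAI property.
\end{corollary}

\begin{rem}
\emph{The idea of turning an almost disjoint continuum into $2^c$
operators on $Y$ is due to Johnson, Phillips, and Schechtman. To
construct the operators, they form an unconditional decomposition of a
subspace $Y_0$ of $Y$, dualize the lower $p$ estimate to an estimate in
$L(X)$, transfer it to $L(Y)$ by the open mapping theorem, and dualize
again to get a lower estimate in $Y$. This makes the decomposition
boundedly complete, and hence $Y_0$ complemented.
Lemma~\ref{lem:limit} replaces all of these steps: the bound
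$|L(Y)|\le c$, which is needed at the end anyway, already forces the
limits to exist.}
\end{rem}

\begin{rem}
\emph{The principle behind Lemma~\ref{lem:limit} is that of the
Diestel--Faires theorem \cite{DF}: a bounded, finitely additive measure
on a $\sigma$-algebra, with values in a space not containing
$\ell^\infty$, is strongly additive. The usual proof of that theorem
needs Rosenthal's lemma \cite{Ros}. We need neither result, because the
relation $Q_AQ_B=Q_{A\cap B}$ makes the off-diagonal terms exactly
zero.}
\end{rem}

The proof of Theorem~\ref{thm:main} uses (\#) only to factor $I_X$
through $P_{N_\alpha}$. So, as Konstantos \cite{Kon} noticed for the
original proof, it is enough that each $P_{N_\alpha}X$ contain a
complemented copy of $X$.

\section{Examples and permanence properties}

Two spaces left undecided in \cite{JPS} are $L^1$ and the space
$C_\infty$ of compact operators on $\ell^2$. Neither has an
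unconditional FDD, but the counting argument also applies to
decompositions with infinite dimensional summands.

Call an unconditional Schauder decomposition $(E_n)$ of $X$
\emph{subsymmetric} if for each strictly increasing $\sigma\colon\N\to\N$
there is an isomorphism $U$ of $X$ onto $P_{\sigma(\N)}X$ with
$UE_n=E_{\sigma(n)}$ for all $n$.

\begin{proposition}\label{prop:sum}
Let $(E_n)$ be a subsymmetric decomposition of a separable space $X$.
\begin{enumerate}
\item If $\Phi$ is a continuous homomorphism from $L(X)$ onto $L(Y)$,
then $\sum_n\Phi(P_{\{n\}})y$ converges unconditionally to $y$ for every
$y\in Y$.
\item If every $E_n$ has the SHAI property, then so does $X$.
\end{enumerate}
\end{proposition}

\begin{pf}
(1) Again $|L(Y)|\le c$. Put $Q_A=\Phi(P_A)$. By Lemma~\ref{lem:limit},
the operators $Q_F$, for $F$ finite, converge strongly to some $T$. This
is an idempotent that commutes with all $Q_A$, and $TQ_F=Q_F$ for finite
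$F$. So $((I-T)Q_A)_{A\subset\N}$ is a Boolean family that vanishes on
finite sets. Proposition~\ref{prop:vanish} gives an infinite set $N$
with $(I-T)Q_N=0$. Let $\sigma$ enumerate $N$ increasingly, take $U$ as
in the definition, and put $V=U^{-1}P_N$. Since
$P_AU=UP_{\sigma^{-1}(A)}$, for finite $F$ we have
\[
\Phi(V)(I-Q_F)Q_N\Phi(U)=I-Q_{\sigma^{-1}(F)}.
\]
Taking strong limits gives $0=I-T$.

(2) Suppose that $\Phi$ is as in (1), that $\Phi$ is not injective, and
that $Y\ne\{0\}$. By (1), there is $n$ such that $P=P_{\{n\}}$ has
nonzero image $Q$. Then $\Phi$ maps $PL(X)P\cong L(E_n)$ onto
$QL(Y)Q\cong L(QY)$ and annihilates the finite rank operators. So $E_n$
fails the SHAI property.
\end{pf}

In particular, if $Z$ is separable and has the SHAI property, then so do
$c_0(Z)$ and $\ell^p(Z)$ for $1\le p<\infty$. (For finite sums see
\cite{Horv}.) We also obtain all the Schatten classes at once. The case
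$1<p<\infty$ is proved in \cite{JPS}, and the case $p=1$ is outlined
there.

\begin{corollary}
The Schatten class $C_p$ has the SHAI property for $1\le p\le\infty$.
\end{corollary}

\begin{pf}
Let $E_n$ consist of the matrices supported on row $n$. Deleting rows is
a contraction on $C_p$ and the finitely supported matrices are dense, so
$(E_n)$ is an unconditional Schauder decomposition. Left multiplication
by the isometry $e_n\mapsto e_{\sigma(n)}$ shows that it is
subsymmetric. Each $E_n$ is isometric to $\ell^2$, so
Corollary~\ref{cor:subsym} and Proposition~\ref{prop:sum}(2) apply.
\end{pf}

We turn to $L^1$. For a Borel set $B\subset(0,1)$, let $M_B$ be
multiplication by $\one_B$, and let $\lambda$ be Lebesgue measure. The
next lemma comes from representing an operator on $L^1$ by a family of
measures and looking at the atoms, a technique developed by Kalton
\cite{Kal}. We will apply it to an operator that commutes with all $M_B$
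modulo an ideal, in the spirit of Johnson and Parrott \cite{JP}.

\begin{lemma}\label{lem:scalar}
Let $T\in L(L^1)$, $\varepsilon>0$, and $\lambda(B_0)>0$. There are a
scalar $a$ and a set $B\subset B_0$ with $\lambda(B)>0$ such that
$\|M_BTM_B-aM_B\|\le\varepsilon$.
\end{lemma}

\begin{pf}
Regard $T$ as an operator into $C[0,1]^*$. By the representation theorem
for operators from $L^1$ into the dual of a separable space
\cite[Theorem VI.8.6]{DS}, there is a bounded, weak$^*$ measurable family
$(\nu_t)$ of scalar Borel measures on $[0,1]$ such that
\begin{equation}\label{eq:kernel}
\int g\,Tx\,d\lambda=\int x(t)\Bigl(\int g\,d\nu_t\Bigr)d\lambda(t)
\end{equation}
for $x\in L^1$ and $g\in C[0,1]$. By the monotone class theorem, both the
measurability and (\ref{eq:kernel}) extend to bounded Borel $g$. Let
$D_n(t)$ be the half open dyadic interval of length $2^{-n}$ that
contains $t$, and put
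\[
b(t)=\nu_t(\{t\})=\lim_n\nu_t(D_n(t)),\qquad
\rho_n(t)=|\nu_t|(D_n(t))-|b(t)|.
\]
These functions are measurable, since the variation on a dyadic interval
is a supremum over its finite dyadic partitions. Also $\rho_n\to0$
pointwise. So there are $n$, a scalar $a$, and a Borel set $B\subset B_0$
of positive measure, lying in one dyadic interval of length $2^{-n}$, on
which $\rho_n+|b-a|\le\varepsilon$. Then
$|\nu_t-a\delta_t|(B)\le\varepsilon$ for $t\in B$. Now apply
(\ref{eq:kernel}) to $x$ and $g$ supported in $B$.
\end{pf}

\begin{theorem}
The space $L^1$ has the SHAI property.
\end{theorem}

\begin{pf}
Let $\Phi$ be a continuous homomorphism from $L(L^1)$ onto $L(Y)$, with
$Y\ne\{0\}$, and put $R_B=\Phi(M_B)$. The main point is to show that $Y$
is separable.

A partition of $(0,1)$ into a sequence of sets of positive measure
exhibits $L^1$ as an $\ell^1$ sum of isometric copies of itself. So
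Proposition~\ref{prop:sum}(1) shows that $B\mapsto R_Bz$ is countably
additive for each $z\in Y$. This vector measure vanishes on null sets.

Fix a unit vector $y\in Y$. We bound the variation of $B\mapsto R_By$ by
the lifting argument of \cite{JPS}. By the open mapping theorem, there is
$C$ such that every contraction on $Y$ has a preimage of norm at most
$C$. Given disjoint sets $B_1,\dots,B_n$, lift contractions of rank at
most one to get $T_k$ with $\|T_k\|\le C$ and
$\Phi(T_k)R_{B_k}y=\|R_{B_k}y\|\,y$. Since
$\|\sum_kT_kM_{B_k}\|\le C$,
\[
\sum_k\|R_{B_k}y\|
 =\Bigl\|\Phi\Bigl(\sum_kT_kM_{B_k}\Bigr)y\Bigr\|\le C\|\Phi\|.
\]
The variation is thus a finite measure, with a density $w\in L^1$. For
large $m$ the vector $y'=R_{\{w\le m\}}y$ is nonzero, and
$\|R_By'\|\le m\lambda(B)$ for all $B$. Choose $f\in Y^*$ with $f(y')=1$.
The formulas
\[
K\one_B=R_By',\qquad \int_BJz\,d\lambda=f(R_Bz)
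\]
define bounded operators $K\colon L^1\to Y$ and $J\colon Y\to L^1$, the
second by the scalar Radon--Nikodym theorem. They satisfy $KM_B=R_BK$
and $JR_B=M_BJ$. Moreover, $JK\one_B=h\one_B$, where $h=Jy'$ has integral
$1$. Take a set $B_0$ of positive measure on which $|h|$ is bounded away
from zero. After following $J$ with multiplication by $1/h$ on $B_0$ and
by $0$ elsewhere, we may assume that $JK=M_{B_0}$.

The operator $W=KJ$ has separable range and commutes with every $R_B$.
Apply Lemma~\ref{lem:scalar} to a preimage of $W$ to get a scalar $a$ and
a set $B\subset B_0$ of positive measure with $\|WR_B-aR_B\|<1/2$. Since
$JK=M_{B_0}$, the operator $WR_B=KM_BJ$ is an idempotent, and it is
nonzero because $J(WR_B)K=M_B$. So the restriction of $W$ to $R_BY$ is a
nonzero idempotent at distance less than $1/2$ from a scalar. It cannot
have both $0$ and $1$ as eigenvalues, so it is the identity. Hence
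$R_BY$ is separable. The identity of $L^1$ factors through $M_B$, so
$I_Y$ factors through $R_B$, and $Y$ is separable.

Finally, suppose that $\Phi$ is not injective. Identify $L^1$ with
$L^1(\{0,1\}^{\N})$, take almost disjoint infinite sets
$N_\alpha\subset\N$, $\alpha<c$, and let $\mathbb{E}_\alpha$ be the
conditional expectation given the coordinates in $N_\alpha$. Its range is
isometric to $L^1$, so $\Phi(\mathbb{E}_\alpha)$ is a nonzero idempotent.
Pick a unit vector $y_\alpha$ in the range of $\Phi(\mathbb{E}_\alpha)$.
For $\alpha\ne\beta$, the product $\mathbb{E}_\alpha\mathbb{E}_\beta$ has
finite rank, so $\Phi(\mathbb{E}_\alpha)(y_\alpha-y_\beta)=y_\alpha$.
Thus $\|y_\alpha-y_\beta\|\ge1/\|\Phi\|$, which contradicts the
separability of $Y$.
\end{pf}

\begin{thebibliography}{99}

\bibitem{Dales}
H.~G.~Dales, \emph{Banach Algebras and Automatic Continuity},
Oxford University Press, 2000.

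\bibitem{DF}
J.~Diestel and B.~Faires, \emph{On vector measures},
Trans. Amer. Math. Soc. 198 (1974), 253--271.

\bibitem{DS}
N.~Dunford and J.~T.~Schwartz, \emph{Linear Operators, Part I},
Interscience, 1958.

\bibitem{GG}
J.~L.~B.~Gamlen and R.~J.~Gaudet,
\emph{On subsequences of the Haar system in $L_p[0,1]$ $(1<p<\infty)$},
Israel J. Math. 15 (1973), 404--413.

\bibitem{Haus}
F.~Hausdorff,
\emph{\"Uber zwei S\"atze von G.~Fichtenholz und L.~Kantorovitch},
Studia Math. 6 (1936), 18--19.

\bibitem{Horv}
B.~Horv\'ath, \emph{When are full representations of algebras of
operators on Banach spaces automatically faithful?},
Studia Math. 253 (2020), 259--282.

\bibitem{HK}
B.~Horv\'ath and T.~Kania, \emph{Surjective homomorphisms from algebras
of operators on long sequence spaces are automatically injective},
arXiv:2007.14112 (2020).

\bibitem{JP}
B.~E.~Johnson and S.~K.~Parrott, \emph{Operators commuting with a von
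Neumann algebra modulo the set of compact operators},
J. Funct. Anal. 11 (1972), 39--61.

\bibitem{JPS}
W.~B.~Johnson, N.~C.~Phillips, and G.~Schechtman,
\emph{The SHAI property for the operators on $L^p$},
J. Funct. Anal. 282 (2022), 109333; arXiv:2102.03966.

\bibitem{Kal}
N.~J.~Kalton, \emph{The endomorphisms of $L_p$ $(0\le p\le1)$},
Indiana Univ. Math. J. 27 (1978), 353--381.

\bibitem{Kon}
K.~Konstantos, \emph{On the SHAI property of the
Bourgain--Rosenthal--Schechtman spaces}, arXiv:2608.21297 (2026).

\bibitem{LT}
J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach Spaces I},
Springer, 1977.

\bibitem{Pos}
B.~Posp\'{\i}\v{s}il, \emph{Remark on bicompact spaces},
Ann. of Math. (2) 38 (1937), 845--846.

\bibitem{Ros}
H.~P.~Rosenthal, \emph{On relatively disjoint families of measures, with
some applications to Banach space theory},
Studia Math. 37 (1970), 13--36.

\end{thebibliography}
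\end{document}
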